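# How Much Extra Memory Does Online KV-Cache Scheduling Need for Near-Optimal Latency?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study LLM inference scheduling under a KV-cache budget $M$, with adversarial arrivals, unknown response lengths, and evictions that destroy progress. The objective is total flow time, that is, end-to-end latency. We determine, up to powers of $\log\log M$, how much extra memory an online scheduler needs to be constant-competitive. At the same speed as the optimum, a factor $\widetilde\Theta(\log M)$ is necessary and sufficient. At any constant speed greater than one, the factor is $\widetilde\Theta(\sqrt{\log M})$. With these resources, non-clairvoyant algorithms achieve average latency at most $1+\varepsilon$ times the offline optimum, plus one decoding round. The lower bounds hold for randomized clairvoyant algorithms, even when every request is tiny compared with the cache.

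## 1. Introduction

### Model

We use the model of [1, 2, 3]. Job $j$ has an integer release time $r_j$, a prompt length $s_j\ge1$ and a response length $o_j\ge1$, with $s_j+o_j\le M$.

In each round the scheduler picks a batch of released, unfinished jobs, and each of them decodes one token. A job that has decoded $x$ tokens in its current uninterrupted run occupies $s_j+x+1$ memory, and the batch must fit in memory. A job left out of the batch loses all its progress. Job $j$ finishes after $o_j$ consecutive rounds. Its *flow time* is its finishing time minus $r_j$.

Let $\mathrm{OPT}$ be the least total flow time of an offline schedule with memory $M$ and one round per time unit. A *$(\sigma,\rho)$-algorithm*, for $\sigma,\rho\ge1$, is an online algorithm whose rounds last $1/\sigma$ and whose memory is $\rho M$. It is *non-clairvoyant* if it learns $o_j$ only when $j$ finishes. Randomized algorithms face an oblivious adversary.

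### Previous results

Feng, Liu, Yang and Zhang [1], building on [2], give a non-clairvoyant $O(1)$-competitive algorithm for total *completion* time. With arrivals, this gives no multiplicative bound on latency. They adopt completion time because flow time has strong lower bounds. For $n$ jobs, Jaillet et al. [3] proved a lower bound of $\Omega(\sqrt n)$, and D'Ambrosio [4] showed that the deterministic ratio without restarts is $\Theta(n)$. Even on $m$ identical machines, the best randomized ratio with restarts is $\Theta(\sqrt{n/m})$ [5].

The standard response to such bounds is resource augmentation [6, 7].

- For jobs with fixed memory demands and *free* preemption, $1+\varepsilon$ speed and capacity give a constant ratio [9].
- For non-preemptive jobs of known sizes in $[1,P]$ on identical machines, $O(\log P)$ times more machines suffice [7]. A constant number of machines does not suffice for deterministic algorithms without restarts [8].
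- Other constant ratios for online non-preemptive flow time allow the algorithm to reject jobs [10, 11].

I know of no previous resource-augmentation bound for flow time in the KV-cache model.

### New results

**Theorem 1.** For every $\varepsilon\in(0,1]$ there are online non-clairvoyant algorithms that satisfy
$$\mathbb E[\mathrm{ALG}]\le(1+\varepsilon)\,\mathrm{OPT}+n\le(2+\varepsilon)\,\mathrm{OPT}$$
on every instance with $n$ jobs:

- **(a)** a randomized algorithm with any speed $\sigma\ge1+\varepsilon$ and $\rho=O_\varepsilon(\sqrt{\log M}\,\log\log M)$;
- **(b)** a deterministic algorithm with $\sigma=1$ and $\rho=O_\varepsilon(\log M)$.

**Theorem 2.** For all sufficiently large $M$, every randomized $(\sigma,\rho)$-algorithm, even a clairvoyant one, has competitive ratio

- **(a)** $\Omega\big(\log M/(\sigma\rho\log\log M)^2\big)$;
- **(b)** $\Omega\big(\log M/(\rho\log\log M)\big)$ if $\sigma=1$.

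Both bounds hold even when $s_j+o_j\le\sqrt M$ for every job.

The memory factor needed for a constant ratio is therefore as follows.

| Speed | Necessary | Sufficient |
|---|---|---|
| $\sigma=1$ | $\Omega(\log M/\log\log M)$ | $O(\log M)$ |
| any constant $\sigma>1$ | $\Omega(\sqrt{\log M}/\log\log M)$ | $O(\sqrt{\log M}\,\log\log M)$ |

In particular, no constant augmentation of both speed and memory suffices, unlike with free preemption. An arbitrarily small speedup reduces the memory factor to roughly its square root. Knowing the response lengths changes the answer by at most a power of $\log\log M$.

The method also improves the classical $O(\log P)$ machine augmentation of [7] for total flow time.

**Theorem 3.** Suppose job sizes lie in a known range $[1,P]$, with $P\ge2$, and are revealed at release. There is a deterministic online non-preemptive algorithm on $O(m\sqrt{\log P})$ unit-speed machines whose total flow time is $O(1)$ times the preemptive optimum on $m$ machines.

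### Ideas and their sources

The main algorithm (Section 3) shares memory through a single price. It combines proportional fairness [12] with rent-paying eviction, as in Landlord [13]. A job can fall behind the optimum only if the price is high while the optimum runs it. We bound the *squared* backlog, summed over all time scales, in terms of the total price. Cauchy–Schwarz over the $\log M$ scales then gives the square root.

Jobs with very long prompts cannot be rounded in this way. For them (Section 4) we smooth the arrivals by fair queueing [14] and use a John–Nirenberg argument [15] to show that high loads are exponentially rare.

Both parts use geometric restarts and memory-time area [1, 2, 16], and a rank-counting argument in the style of [17]. The lower bounds (Section 5) use a random multiplicative cascade, inspired by the recursive adversary of Canetti and Irani for interval scheduling [18].

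## 2. Preliminaries for the upper bounds

Rescale time so that the algorithm's rounds have length 1. Set
$$L=\lceil\log_2M\rceil+1,\qquad h_j=s_j+o_j,\qquad k_j=\lceil\log_2o_j\rceil\le L-1 .$$
Let $c=2^d$ be the least power of two that is at least $12/\varepsilon$. The symbol $\lesssim$ hides factors that depend only on $c$.

Fix an optimal schedule. We may assume that it never kills a job. Let $C_j^*$ and $F_j^*\ge o_j$ be the finishing time and flow time of $j$ in it. Write $F^*=\sum_jF_j^*$, summed over the jobs under discussion. Put $b_j=C_j^*-\min\{\sigma,2\}\,o_j$. The optimum runs $j$ throughout $[b_j,C_j^*)$, and
$$\text{at time }b_j+x<C_j^*,\text{ job }j\text{ occupies at least }s_j+x/2\text{ of its memory.}\tag{1}$$

We describe the algorithms in a more convenient continuous-time model. An *attempt* of job $j$ has an interval $[a,a+q)$ with $a\ge r_j$, and a *width* of at least $s_j+q$. We call $q$ its *cap*. The attempt is *alive* from time $a$ until it is aborted or its interval ends. If it is not aborted, it *succeeds* at time $a+q$, and the scheduler learns whether $o_j\le q$. Attempts of the same job may overlap.

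**Lemma 4.** Suppose an online scheduler of attempts keeps the total width of alive attempts at most $M'$. Then it can be simulated by a non-clairvoyant algorithm with memory $M'$. If an attempt of $j$ on $[a,a+q)$ with $q\ge o_j$ succeeds, then $j$ finishes by time $a+o_j+1$.

*Proof.* Let $g_j$ be the length of the longest run of $j$ so far, including its current run. In the round starting at integer time $t$, decode an unfinished job $j$ exactly when it has an attempt alive at $t$ with $\lfloor q\rfloor>g_j$. The job then uses at most $s_j+g_j+1\le s_j+q$ memory, so the batch fits.

A successful attempt is alive at $\lfloor q\rfloor$ consecutive integers, starting at $\lceil a\rceil$. The job is decoded in those rounds until it finishes or $g_j\ge\lfloor q\rfloor$. Hence $g_j\ge\min\{\lfloor q\rfloor,o_j\}$ by time $\lceil a\rceil+\min\{\lfloor q\rfloor,o_j\}\le\lceil a+q\rceil$. This gives the finishing time. It also shows that at each integer time we know the answers of all attempts that have succeeded so far, so the simulation can continue. ∎

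## 3. Short prompts: the price algorithm

**Proposition 5.** Let $\sigma\ge1+\varepsilon$. The jobs with $s_j\le M/L$ can be scheduled with memory $O_\varepsilon(M\sqrt L\log L)$ so that their expected total flow time is at most $(1+\varepsilon)F^*$ plus one per job.

### 3.1 The algorithm

Each job starts in *stage* 0 at its release and advances through the stages until it *retires*.

For $0\le\kappa<L$, a *stage-$\kappa$ slot* is a half-open interval $S$ whose endpoints are multiples of $2^\kappa/c$ and whose length is at most $c2^\kappa$. Slots of different stages are regarded as distinct. Each time lies in at most $c^4$ slots of each stage.

The *candidates* of $S$ are the jobs that are in stage $\kappa$ when $S$ opens. Let $n_S$ be their number, and ignore slots with $n_S=0$. A candidate $j$ may be given an attempt on $S$. Its width $w_{j\kappa}$ is the least power of two that is at least $s_j+c2^\kappa$. When this attempt succeeds:

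- if $|S|\ge o_j$, then $j$ retires, unless it has already retired;
- otherwise, if $|S|\ge2^\kappa$ and $j$ is still in stage $\kappa$, then $j$ moves to stage $\kappa+1$.

Thus $j$ never passes stage $k_j$, and $w_{j\kappa}\lesssim h_j$ in every stage it visits.

The algorithm builds a *price* $\pi$, a measure supported on the multiples of $1/c$. The *allowance* of an open slot at time $t$ is
$$\theta_S(t)=\frac{|S|}{\pi(S\cap[0,t])},$$
which is $+\infty$ if the denominator is zero. Let $X=C_0M\sqrt L\ln L$, where $C_0$ is a large constant depending on $\varepsilon$. At each multiple $t$ of $1/c$, do the following.

1. Close the slots ending at $t$ and update the stages.
2. Open the slots starting at $t$. For each, draw an independent uniformly random order of its candidates.
3. Give $\pi$ the least mass at $t$ for which
$$\sum_{S\text{ open}}\big(n_S\,\theta_S(t)-M/L\big)^+\le X.\tag{2}$$
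4. For each open slot $S$ and width $w$, let $n_{S,w}$ be the number of its candidates of width $w$. Keep alive the attempts of the first $\lceil n_{S,w}\min\{1,\theta_S(t)/w\}\rceil$ of them, and no others.

The allowance of a slot never increases. So step 4 starts attempts only when the slot opens, and afterwards only aborts them.

**Memory.** The widths in a stage-$\kappa$ slot are powers of two below $2(M/L+c2^\kappa)$. The slot therefore uses at most $n_S\theta_S(t)+4(M/L+c2^\kappa)$ memory. By (2) and $2^L<4M$, the total is $X+O_\varepsilon(M)$.

**Success probabilities.** The stages, candidates and prices up to time $t$ depend only on the orders of slots *closed* by time $t$. Call this history $\mathcal G_t$. Put
$$\theta_S=|S|/\pi(S),\qquad p_{jS}=\min\{1,\theta_S/w_{j\kappa}\}.$$
Given the history just before $S$ closes, $p_{jS}$ is determined and the order of $S$ is still uniform. So candidate $j$ succeeds in $S$ with conditional probability at least $p_{jS}$. If $p_{jS}=1$, it certainly succeeds.

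Let $C_j$ be the time at which $j$ retires, let $F=\sum_j(C_j-r_j)$, and let $\Pi$ be the total mass of $\pi$. No atom of $\pi$ exceeds $nc2^LL/M$, since that mass makes every term of (2) vanish. On a fixed instance the $p_{jS}$ are therefore bounded away from zero, and so $\mathbb EF<\infty$.

### 3.2 The total price is small

**Lemma 6.** $\ \Pi\lesssim F\,\ln(1+XL/M)/X$.

*Proof.* Think of each atom as being raised continuously. While it is rising, (2) is violated, so
$$\sum_{S\text{ open}}\min\{X,(n_S\theta_S(t)-M/L)^+\}\ge X.$$
Integrating with respect to the price gives
$$X\Pi\le\sum_S\int_0^\infty\min\Big\{X,\Big(\frac{n_S|S|}{y}-\frac ML\Big)^+\Big\}\,dy=\ln\Big(1+\frac{XL}M\Big)\sum_Sn_S|S|.$$
If a job spends time $\tau$ in stage $\kappa$, the stage-$\kappa$ slots in which it is a candidate have total length $\lesssim\tau+2^\kappa$. Moreover $\sum_{\kappa\le k_j}2^\kappa<4o_j\le4(C_j-r_j)$. Hence $\sum_Sn_S|S|\lesssim F$. ∎

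### 3.3 A job survives few cheap windows

The *type* of job $j$ is the pair $(u,q)$, where $u=2^{k_j}/c$ and $q=u\lceil o_j/u\rceil\le cu$. A *window* of type $(u,q)$ is an interval
$$I=[a-3u,\;a+q),\qquad a\in u\mathbb Z .$$
Windows of different types are regarded as distinct, and $u_I$ denotes the parameter $u$ of $I$. There are at most $cL$ types, and each time lies in at most $c+3$ windows of each type. Hence
$$\sum_I\pi(I)\lesssim L\,\Pi.\tag{3}$$

Let $I_j$ be the first window of $j$'s type that starts at or after $b_j+u$, and let $t_j$ be its right endpoint. Then
$$t_j\le b_j+o_j+6u\le b_j+(1+\varepsilon)o_j\le C_j^*.$$
This is the only place where the extra speed is used.

By (1), the optimum gives $j$ at least $s_j+u/2\ge h_j/(2c)$ memory throughout $I_j$. Put $H_I=\sum_{j:I_j=I}h_j$. It follows that $\sum_{I\ni t}H_I\le2cM$ for every $t$. Therefore
$$\sum_IH_I^2\,\pi(I)\le(2cM)^2\,\Pi.\tag{4}$$

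Say that $j$ is *late in $I$* if $I$ has $j$'s type, $I$ is $I_j$ or a later window, and $C_j$ exceeds the right endpoint of $I$.

**Lemma 7.** Let $j$ have type $(u,q)$, and let $Y_j=\sum_{I:\,j\text{ late in }I}1/\pi(I)$. Each term of $Y_j$ is $\lesssim h_j/u$, and
$$\mathbb E[Y_j\mid\mathcal G_{t_j}]\lesssim h_j/u .$$

*Proof.* Call a stage-$\kappa$ slot *decisive* if $j$ is a candidate in it and its length is at least $\min\{2^\kappa,o_j\}$. After a success in such a slot, $j$ is no longer in stage $\kappa$.

Let $j$ be late in $I=[a-3u,a+q)$. We claim that $I$ contains a family $\mathcal D_I$ of disjoint decisive slots, of total length at least $u$, in none of which $j$ succeeds. Let $\kappa$ be the stage of $j$ at time $a$.

- Suppose $2^\kappa\ge u$. Since $\kappa\le k_j$, both $a$ and $q$ are multiples of $2^\kappa/c$. Also $q\le cu\le c2^\kappa$. So $[a,a+q)$ is a decisive slot. Job $j$ does not succeed in it, because $C_j>a+q$. This slot alone forms $\mathcal D_I$.
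- Suppose $2^\kappa<u$. During $[a-3u,a)$ the job visits only stages $\lambda$ with $2^\lambda\le u/2$. Consider the part of this interval that it spends in stage $\lambda$, and the dyadic intervals of length $2^\lambda$ inside that part. These are decisive slots, and a success in one of them ends the stage. The unsuccessful ones therefore cover all but at most $2\cdot2^\lambda$ of the part. Summed over $\lambda$, they have total length at least $3u-2u=u$.

This proves the claim. Each $S\in\mathcal D_I$ has $p_{jS}<1$, and hence $\theta_S\lesssim h_jp_{jS}$. By Cauchy–Schwarz, with all sums over $\mathcal D_I$,
$$u^2\le\Big(\sum|S|\Big)^2\le\sum\pi(S)\cdot\sum\frac{|S|^2}{\pi(S)}\le\pi(I)\sum|S|\,\theta_S .$$
Therefore
$$\frac1{\pi(I)}\lesssim\frac{h_j}{u^2}\sum_{S\in\mathcal D_I}|S|\,p_{jS}.\tag{5}$$
The sum in (5) is at most $|I|\lesssim u$. This bounds each term of $Y_j$. In particular it handles the windows in $Y_j$ that start before $t_j$, of which there are at most $c+3$.

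The remaining windows use only slots that open at or after $t_j$, and each slot lies in at most $c+3$ of them. By (5) and the bound on success probabilities, their conditional expected contribution is $\lesssim h_j/u^2$ times the conditional expected total length of the decisive slots in which $j$ succeeds.

All successful decisive slots of stage $\kappa$ are open just before $j$ leaves that stage, so there are at most $c^4$ of them. Their total length over all stages is at most $\sum_{\kappa\le k_j}c^5\,2^\kappa\lesssim u$. ∎

### 3.4 The squared backlog

Let $\Lambda_I$ be the number of jobs that are late in $I$.

**Lemma 8.** $\ \mathbb E\sum_Iu_I\Lambda_I\lesssim M\sqrt L\;\mathbb E\Pi$.

*Proof.* Define
$$T=\sum_{I:\,\Lambda_I>0}\frac{(u_I\Lambda_I)^2}{\pi(I)}.$$
We have $\mathbb ET<\infty$, by the termwise bound in Lemma 7 and $\mathbb EF<\infty$.

If $i$ and $j$ are both late in $I$, and $I_i$ is not later than $I_j$, then $i$ is late in $I_j$. Counting pairs gives $\Lambda_I^2\le2\sum_{j\text{ late in }I}\Lambda_{I_j}$. Hence
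$$T\le2\sum_ju_{I_j}^2\,\Lambda_{I_j}\,Y_j.$$
The number $\Lambda_{I_j}$ is determined by $\mathcal G_{t_j}$. So Lemma 7 and Cauchy–Schwarz give
$$\mathbb ET\lesssim\mathbb E\sum_Iu_I\Lambda_IH_I\le\Big(\mathbb ET\cdot\mathbb E\sum_IH_I^2\,\pi(I)\Big)^{1/2}.$$
By (4), $\mathbb ET\lesssim M^2\,\mathbb E\Pi$. A second application of Cauchy–Schwarz, together with (3), gives
$$\mathbb E\sum_Iu_I\Lambda_I\le\Big(\mathbb ET\cdot\mathbb E\sum_I\pi(I)\Big)^{1/2}\lesssim M\sqrt L\;\mathbb E\Pi.\qquad∎$$

*Proof of Proposition 5.* For a job of type $(u,q)$, the difference $C_j-t_j$ is at most $u$ times the number of windows in which $j$ is late. Since $t_j\le C_j^*$, we get $F\le F^*+\sum_Iu_I\Lambda_I$. By Lemmas 6 and 8,
$$\mathbb EF\le F^*+O_\varepsilon(1)\cdot\frac{\ln(1+C_0L^{3/2}\ln L)}{C_0\ln L}\;\mathbb EF .$$
For $C_0$ large enough, the coefficient of $\mathbb EF$ on the right is at most $\varepsilon/2$ for every $L\ge2$. Then $\mathbb EF\le(1+\varepsilon)F^*$. By Lemma 4, job $j$ actually finishes by time $C_j+1$. ∎

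## 4. The gate algorithm

**Proposition 9.** At any speed $\sigma\ge1$, total flow time at most $(1+\varepsilon)F^*$ plus one per job can be achieved deterministically

- **(i)** for arbitrary jobs, with memory $O_\varepsilon(ML)$;
- **(ii)** for the jobs with $s_j>M/L$, with memory $O_\varepsilon(M\sqrt L)$.

Part (i) is Theorem 1(b). Running Proposition 5 and part (ii) side by side, in separate memory, proves Theorem 1(a).

### 4.1 Tasks and tickets

For $0\le\kappa<L$, *task* $\kappa$ of job $j$ asks for a successful attempt with cap $2^\kappa$. Its width is the least power of two that is at least $s_j+2^\kappa$, which is below $6M$. Its *area* is its width times its cap.

A task first passes through the *gate*. This is a simulated server that uses no memory. It has rate $\Gamma M$, where $\Gamma=32c^6$, and shares this rate equally among the tasks present. A task leaves the gate when its service equals its area.

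Task 0 enters the gate at $r_j$. Task $\kappa\ge1$ enters as soon as both of the following hold:

- task $\kappa-1$ has left the gate;
- either $\kappa<d$, or task $\kappa-d$ has succeeded and shown that $o_j>2^{\kappa-d}$.

So task $k_j$ is issued, and no task beyond $k_j+d-1$ is. The caps of $j$'s tasks sum to at most $2co_j$, and their total area is $A_j\le4c^2h_jo_j$.

The $i$-th task of area $A$ to enter the gate receives its *ticket* when the total service given to tasks of area $A$ reaches $iA$. Tasks of equal area leave in order of entry. Hence each task receives its ticket after it enters and no later than it leaves.

In any time interval, the ticketed tasks of area $A$ have total area at most $A$ plus the service given to area $A$ in that interval. Put $B=(4\Gamma+24)M$. Summing over the powers of two $A\le6M\ell$ shows that
$$\text{tasks of cap}\le\ell\text{ ticketed in an interval of length }2\ell\text{ have total area}\le B\ell/2.\tag{6}$$

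The *delay* of a task is the time from its ticket to the start of its successful attempt. Let $D_j$ be the total delay of $j$'s tasks, and let $D=\sum_jD_j$.

**Lemma 10.** If $D\le F^*/c$, then the total flow time is at most $(1+10/c)F^*$ plus one per job.

*Proof.* Let $E_j$ be the time at which the last task of $j$ leaves the gate. Put $N(t)=|\{j:r_j\le t<E_j\}|$ and $\Phi=\int N$. Let $\tau_j=b_j+o_j/c$. Let $G_j$ be the time that $j$ spends in the gate after $\tau_j$, and let $G=\sum_jG_j$. Then $G=\int\Lambda$, where $\Lambda(t)$ counts the jobs in the gate at time $t$ that have $\tau_j\le t$.

Let $R_j=|\{i:r_i\le r_j,\ E_i>\tau_j\}|$. Counting pairs, $\Lambda(t)^2$ is at most twice the sum of $R_j$ over the jobs counted by $\Lambda(t)$. Each of these jobs is served at rate at least $\Gamma M/N(t)$. Hence
$$\Gamma M\int\Lambda^2/N\le2\sum_jR_jA_j .$$
By (1), the optimum spends memory-time at least $h_jo_j/(4c^2)\ge A_j/(16c^4)$ on $j$ during $[b_j,\tau_j]$. Throughout that interval $R_j\le N(t)$. So $\sum_jR_jA_j\le16c^4M\Phi$, and by Cauchy–Schwarz,
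$$G^2\le\Phi\int\Lambda^2/N\le32c^4\Phi^2/\Gamma=(\Phi/c)^2 .$$

While $j$ is outside the gate waiting for task $\kappa$ to enter, task $\kappa-d$ is between its ticket and its success. This has two consequences.

First, $E_j\le\tau_j+G_j+2o_j+D_j$. Summing gives $\Phi\le3F^*+\Phi/c+F^*/c$. Hence $\Phi\le4F^*$ and $G\le4F^*/c$.

Second, the successful attempt of task $k_j$ starts by time
$$\tau_j+G_j+\sum_{\kappa\le k_j-d}2^\kappa+D_j\le b_j+5o_j/c+G_j+D_j .$$
By Lemma 4, $j$ finishes by $C_j^*+5o_j/c+G_j+D_j+1$. Now sum over $j$. ∎

*Proof of Proposition 9(i).* Start each task's attempt at its ticket and never abort it, so that $D=0$. By (6), the alive attempts of any one cap have total width at most $B/2$. The memory used is at most $LB/2$. ∎

### 4.2 High loads are exponentially rare

A task with cap $2^\kappa$ and ticket time $t$ has *nominal interval* $[t,t+2^\kappa)$. This is covered by its two *shadows*: the dyadic interval of length $2^\kappa$ containing $t$, and the next one. Each shadow inherits the task's width and area. The *depth* of a shadow is the total width of all shadows that contain it, itself included.

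**Lemma 11.** Let $V(y)$ be the total area of the shadows of depth greater than $y$. Then $V(y+2B)\le V(y)/2$ for all $y\ge0$.

*Proof.* By (6), the shadows contained in a dyadic interval $I$ have total area at most $B|I|$. Let $U$ be the union of the shadows of depth greater than $y+2B$. Applying this bound to the maximal such intervals, which are disjoint, gives $V(y+2B)\le B|U|$.

The shadows covering a point of $U$ are nested and have total width greater than $y+2B$. Those of depth at most $y$ have total width at most $y$, as one sees by considering the shortest of them. The others therefore have total width greater than $2B$. Hence $V(y)\ge2B|U|$. ∎

*Proof of Proposition 9(ii).* Put $g=\lceil\sqrt L\rceil$ and $z=g+\lceil\log_2(24c^2L)\rceil$.

*First attempts.* Start each task on its nominal interval. Abort it at the first time $t$ at which the following tasks have total width above $2zB$: those whose nominal intervals contain $t$ and whose caps are at least its own. This may happen immediately.

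Considering the alive first attempt of smallest cap shows that first attempts use at most $2zB$ memory. Each aborted task has a shadow of depth above $2zB$. By Lemma 11, the aborted tasks have total area at most
$$2^{-z}V(0)\le2^{-z}\cdot2\cdot6M\cdot2c\sum_jo_j\le24cM\,2^{-z}F^* .$$
All widths exceed $M/L$, so the caps of the aborted tasks sum to at most $24cL\,2^{-z}F^*$.

*Second attempts.* Split the values of $\kappa$ into $\lceil L/g\rceil$ *bands*, each of at most $g$ consecutive values. Consider a band whose largest cap is $\ell$. The tasks of this band that are aborted during a dyadic interval of length $\ell$ are rerun during the next such interval. By (6), their total area is at most $B\ell$.

Place these tasks in order of nonincreasing cap, each on a least loaded dyadic subinterval of its own length. When a task is placed, the load is constant on each such subinterval, and the average load is at most $B$. So the band never uses more than $B+6M$ memory.

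The delay of a rerun task is at most $2\ell$, which is at most $2^g$ times its cap. Hence $D\le24cL\,2^{g-z}F^*\le F^*/c$, and Lemma 10 applies. The total memory is $2zB+\lceil L/g\rceil(B+6M)=O_\varepsilon(M\sqrt L)$. ∎

### 4.3 Proof of Theorem 3

Take $M=m$, $\Gamma=16$, $L=\lceil\log_2P\rceil+1$ and $z=g=\lceil\sqrt L\rceil$. A job of size $p_j$ becomes a single task, of width 1 and cap $A_j=2^{\lceil\log_2p_j\rceil}$. Statement (6) and Lemma 11 hold unchanged.

In the proof of Lemma 10, let $\tau_j$ be the finishing time of $j$ in the preemptive optimum. Then $R_j\le N(t)$ whenever the optimum runs $j$, so $\sum_jR_jA_j\le2m\Phi$. This gives $G\le\Phi/2$. Since $\Phi\le F^*+G$, we get $\Phi\le2F^*$.

Run a job in its second shadow if at most $2zB$ second shadows contain that shadow. This is known when the shadow begins. Otherwise, hand the job to its band at that moment, without starting it. No job is ever interrupted, and $O(m\sqrt L)$ machines are used.

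A job run in its shadow finishes within two caps of its ticket. The other jobs finish within $2^g+1$ caps of their tickets, and by Lemma 11 their caps sum to at most $2^{1-z}\sum_jA_j$. The total flow time is at most $\Phi+O(\sum_jA_j)=O(F^*)$. ∎

## 5. Lower bounds

We return to the original time scale, and notation in this section is independent of Sections 2–4. Let $L$ be the largest power of two with $L^{11L}\le M^{1/4}$. Then $L=\Theta(\log M/\log\log M)$, and we may assume $L\ge32$.

### 5.1 A game with one job

Cut $[0,L)$ into $\nu L$ *cells* of length $1/\nu$, where $\nu\le L^2$ is an integer. A *pattern* is a random vector $(\xi_1,\dots,\xi_{\nu L})$ of integers in $[0,L^3]$ such that the *weights* $\omega_i=\xi_i/(\nu L)$ have expected sum 1. A pattern comes with an *offline run*, which is a block of $\nu$ consecutive cells inside $[0,2)$ and may depend on $\xi$. Let $\alpha$ be the expected weight of the offline run.

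A *strategy* schedules one job, released at time 0, which needs an uninterrupted run of length $1/\sigma$. It may restart the job and use independent randomness. It learns $\xi_i$ when cell $i$ begins. It *covers* a cell if the job is running throughout that cell.

Let $\psi$ be the total weight of the covered cells, and let $\varphi$ be the finishing time. The pattern is *$(\beta,R)$-hard* if every strategy satisfies
$$\mathbb E\psi/\beta+\mathbb E\varphi/R\ge1.$$

**Lemma 12.** Suppose a pattern is $(\beta,R)$-hard at speed $\sigma$. Let $m\le L$ be a positive integer with $\Pr[\mathrm{Bin}(L,\alpha)\ge m]\le1/L$. If $1\le\rho\le\beta L/(56m)$, then every randomized clairvoyant $(\sigma,\rho)$-algorithm has ratio at least $R/6$, even on instances with all $s_j+o_j\le\sqrt M$.

*Proof.* **The instance.** Put $J=L^8$ and $p_i=(\nu LJ)^{L-i}$ for $0\le i\le L$. Then $p_0\le M^{1/4}$.

Build a tree with levels $0,\dots,L$. A node $v$ at level $i$ has length $p_v=p_i$ and a time *frame* of length $Lp_v$. The root's frame starts at time 0. The frame of an internal node is cut into $\nu L$ equal cells, and each cell is cut into the frames of $J$ children.

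Each internal node draws an independent copy $\xi^v$ of the pattern. The root has multiplicity $N_0=L\lceil\sqrt M\rceil$. If $v$ has multiplicity $N_v$, then each child in cell $i$ of $v$ has multiplicity $N_v\xi_i^v$. Define the *mass* of $v$ by
$$\mu_v=\frac{N_vp_v}{N_0p_0}.$$
A child in cell $i$ has mass $\mu_v\omega^v_i/J\le\mu_v$. So each level has expected total mass 1, and all masses are at most 1.

Let $W=\lfloor M/(6m)\rfloor$. For large $M$ we have $M\le7mW$ and $N_0p_0\le W$. At the start of its frame, each internal node with $N_v>0$ releases $N_v$ jobs, with response length $p_v$ and prompt length $s_v=\lceil W/N_v\rceil$. Then
$$W\le N_vs_v\le N_v(s_v+p_v)\le3W .$$
Since $N_v\ge N_0$, each job has $s_v+p_v\le\sqrt M$.

**An offline schedule.** Let $\delta(v)$ be the number of proper ancestors of $v$ whose offline runs, scaled to their frames, contain the frame of $v$.

- If $\delta(v)<m$, run all jobs of $v$ together during the offline run of $v$.
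- Otherwise, run them in $L$ consecutive equal batches that fill the frame of $v$.

The nodes running at any moment lie on one path from the root. At most $m$ of them are of the first kind, as one sees by considering the deepest such node. At most $L$ are of the second kind, and each of these uses at most $3W/L$ memory. The total memory is at most $3W(m+1)\le M$.

By independence and induction on $i$,
$$\sum_{v\text{ at level }i}\mathbb E\big[\mu_vx^{\delta(v)}\big]=(1-\alpha+\alpha x)^i.$$
So in each level the nodes with $\delta(v)\ge m$ have expected mass at most $1/L$. Jobs of the first kind have flow time at most $2p_v$, and jobs of the second kind at most $Lp_v$. Hence
$$\mathbb E\,\mathrm{OPT}\le3L\,N_0p_0.\tag{7}$$

**A random measure on time.** Spread the mass of each leaf uniformly over its frame, and call the resulting measure $\mu$. Define $Z_v=1$ at the leaves. At an internal node, define $Z_v=\sum_i\omega_i^v\bar Z_{v,i}$, where $\bar Z_{v,i}$ is the average of $Z$ over the $J$ children in cell $i$. Cell $i$ of $v$ then has measure $\mu_v\omega_i^v\bar Z_{v,i}$.

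We have $\mathbb EZ_v=1$. Since $\sum_i\omega^v_i\le L^3$, induction from the leaves gives
$$\mathbb EZ_v^2\le L^6(1+2L^6/J)\le2L^6.$$
Call a cell *bad* if $\bar Z_{v,i}<1/2$. This event is independent of $\mu_v$ and $\xi^v$. By Chebyshev's inequality its probability is at most $8/L^2$. That is at most $\beta/4$, because the hypothesis on $\rho$ forces $\beta\ge1/L$. So the total weight $\eta_v$ of the bad cells of $v$ satisfies $\mathbb E[\mu_v\eta_v]\le(\beta/4)\,\mathbb E\mu_v$.

**The online algorithm.** Measure time in the frame of $v$ in units of $p_v$. Let $\psi_v$ and $\varphi_v$ be the averages, over the jobs of $v$, of the covered weight and of the flow time. Sums over $v$ below range over the nodes that release jobs.

A running job of $v$ holds at least $s_v$ memory. Integrating the memory constraint against $\mu$ gives
$$\sum_v\frac W2\,\mu_v(\psi_v-\eta_v)\le\rho M\,Z_{\mathrm{root}} .$$
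Since $\mathbb E\sum_v\mu_v=L$, taking expectations yields
$$\mathbb E\sum_v\mu_v\psi_v\le14\rho m+\beta L/4\le\beta L/2 .$$

Now condition on the patterns of the proper ancestors of $v$. This fixes $N_v$. The input released before cell $i$ of $v$ ends depends on $\xi^v$ only through $\xi_1^v,\dots,\xi_i^v$. So the algorithm's treatment of each job of $v$ is a strategy in the one-job game, with the other patterns serving as independent randomness. By hardness,
$$\mathbb E\sum_v\mu_v(\psi_v/\beta+\varphi_v/R)\ge L.$$
Therefore
$$\mathbb E\,\mathrm{ALG}=N_0p_0\;\mathbb E\sum_v\mu_v\varphi_v\ge RL\,N_0p_0/2.$$
By (7), some instance in the support has ratio at least $R/6$. ∎

### 5.2 Proof of Theorem 2(a)

Put $\nu=\lceil2\sigma\rceil$ and $m=\log_2L$. We prove a lower bound of $\Omega(L/(m\sigma^2\rho^2))$, which is the claimed bound.

If $L/(56m\nu\rho)<2$, this quantity is $O(1/\sigma)$, and a single job already gives ratio at least $1/\sigma$. Otherwise let $K\ge2$ be the largest power of two that is at most $L/(56m\nu\rho)$, and let $Q=\lceil8L/(mK)\rceil$.

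The pattern equals $L/K$ on the cells of $[0,1)$. With probability $1/Q$ it is a *trap*, and then it equals $QL/K$ on the cells of $[1,K)$. It is zero everywhere else. The expected total weight is $1/K+(K-1)/K=1$.

The offline run is $[0,1)$ for a trap and $[1,2)$ otherwise. So $\alpha=1/(QK)\le m/(8L)$, and
$$\Pr[\mathrm{Bin}(L,\alpha)\ge m]\le(eL\alpha/m)^m\le2^{-m}=1/L .$$

Fix a strategy, and let $A$ be the event that it covers a cell of $[0,1)$. This event is independent of whether the pattern is a trap. Put $x=\Pr[A\text{ or }\varphi\le K\mid\text{trap}]$. Every successful run covers a cell, because $1/\sigma\ge2/\nu$. Hence
$$\mathbb E\psi\ge\frac{\Pr[A]}{\nu K}+\frac1Q\,\Pr[\text{not }A,\ \varphi\le K\mid\text{trap}]\cdot\frac Q{\nu K}=\frac x{\nu K},
\qquad
\mathbb E\varphi\ge(1-x)\frac KQ .$$
So the pattern is $(1/(\nu K),\,K/Q)$-hard. Lemma 12 gives ratio at least
$$\frac K{6Q}=\Omega\Big(\frac{mK^2}L\Big)=\Omega\Big(\frac L{m\sigma^2\rho^2}\Big).\qquad∎$$

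### 5.3 Proof of Theorem 2(b)

We prove a lower bound of $\Omega(L/\rho)$. If $L/(1008\rho)<2$, a single job suffices. Otherwise let $K\ge2$ be the largest power of two that is at most $L/(1008\rho)$, and put $\nu=L^2$.

Start with the *flat* vector, which equals $L/K$ on $[0,K)$ and zero elsewhere. Choose $U$ uniformly from $\{2,\dots,\nu+1\}$. Set cells $U+1,\dots,U+\nu-2$ to zero, and call them the *gap*. Set cell $U+\nu-1$ to $(\nu-1)L/K$, and call it the *spike*. The total weight is still 1.

The offline run consists of cells $U-1,\dots,U+\nu-2$. So $\alpha=2/(\nu K)\le1/L^2$, and we may take $m=1$.

Fix the strategy's randomness. If $\varphi\le K$, the successful run covers $\nu-1$ consecutive cells of $[0,K)$. If these cells include the spike or avoid the gap, then $\psi\ge1/(2K)$. Otherwise they include cell $U$. So at least one of the following three events has probability at least $1/3$.

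1. **$\varphi>K$.** Then $\mathbb E\varphi\ge K/3$.
2. **$\psi\ge1/(2K)$.** Then $\mathbb E\psi\ge1/(6K)$.
3. **Cell $U$ is covered.** Until cell $U$ ends, the strategy has seen only the flat vector. Let $\mathcal A\subseteq\{2,\dots,\nu+1\}$ be the set of cells it covers as long as its input is flat. Then $|\mathcal A|\ge\nu/3$, and every $i\in\mathcal A$ with $i\le U$ is covered. The expected number of such cells is at least $|\mathcal A|^2/(2\nu)\ge\nu/18$. Each has weight $1/(\nu K)$, so $\mathbb E\psi\ge1/(18K)$.

Averaging over the strategy's randomness, the pattern is $(1/(18K),\,K/3)$-hard. Lemma 12 gives ratio at least $K/18=\Omega(L/\rho)$. ∎

## 6. Remarks

The upper bounds use only that $L\ge2$, $k_j<L$ and $2^L<4M$. If responses are limited to a known length $P\le M$, then $\log M$ can be replaced by $\log P$ in Theorem 1.

The constants in Theorem 1 are large and have not been optimized. Two questions remain open: the exact powers of $\log\log M$, and whether a deterministic algorithm can match Theorem 1(a).

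## References

1. Y. Feng, S. Liu, Z. Yang, Y. Zhang. General non-clairvoyant KV-cache scheduling via regime-aware routing. arXiv:2607.09248, 2026.
2. Y. Feng, Z. Yang, Y. Zhang. Competitive non-clairvoyant KV-cache scheduling for LLM inference. arXiv:2601.22996, 2026.
3. P. Jaillet, J. Jiang, K. Mellou, M. Molinaro, C. Podimata, Z. Zhou. Online scheduling for LLM inference with KV cache constraints. arXiv:2502.07115, 2025.
4. I. D'Ambrosio. A tight linear deterministic competitive ratio for fully online KV-cache scheduling. arXiv:2608.16944, 2026.
5. Y. Geng, E. Sun, Z. Yang, Y. Zhang. Online flow time minimization: tight bounds for non-preemptive algorithms. arXiv:2511.03485, 2025.
6. B. Kalyanasundaram, K. Pruhs. Speed is as powerful as clairvoyance. *J. ACM*, 2000.
7. C. Phillips, C. Stein, E. Torng, J. Wein. Optimal time-critical scheduling via resource augmentation. *Algorithmica*, 2002.
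8. L. Epstein, R. van Stee. Optimal on-line flow time with resource augmentation. *Discrete Applied Mathematics*, 2006.
9. K. Fox, M. Korupolu. Weighted flowtime on capacitated machines. *SODA*, 2013.
10. A. Gupta, A. Kumar, J. Li. Non-preemptive flow-time minimization via rejections. arXiv:1805.09602, 2018.
11. G. Lucarelli, B. Moseley, N. K. Thang, A. Srivastav, D. Trystram. Online non-preemptive scheduling to minimize weighted flow-time on unrelated machines. arXiv:1804.08317, 2018.
12. S. Im, J. Kulkarni, K. Munagala. Competitive algorithms from competitive equilibria: non-clairvoyant scheduling under polyhedral constraints. *J. ACM*, 2018.
13. N. Young. On-line file caching. *Algorithmica*, 2002.
14. A. Demers, S. Keshav, S. Shenker. Analysis and simulation of a fair queueing algorithm. *SIGCOMM*, 1989.
15. F. John, L. Nirenberg. On functions of bounded mean oscillation. *Comm. Pure Appl. Math.*, 1961.
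16. S. Jäger, G. Sagnol, D. Schmidt genannt Waldschmidt, P. Warode. Competitive kill-and-restart and preemptive strategies for non-clairvoyant scheduling. arXiv:2211.02044, 2022.
17. J. Edmonds, K. Pruhs. Scalably scheduling processes with arbitrary speedup curves. *ACM Trans. Algorithms*, 2012.
18. R. Canetti, S. Irani. Bounding the power of preemption in randomized scheduling. *SIAM J. Comput.*, 1998.
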